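\documentclass[11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\renewcommand\emptyset{\varnothing}
\newcommand\R{\mathbb{R}}
\newcommand\x{\mathbf{x}}
\newcommand\p{\mathbf{p}}
\newcommand\q{\mathbf{q}}
\newcommand\vv{\mathbf{v}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\HH{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the degree principle for reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Friedl, Riener, and Sanyal proved for the reflection groups $I_2(m)$,
    $A_{n-1}$, $B_n$, $D_n$, $H_3$, and $F_4$ that a nonempty real variety cut
    out by polynomials in the first $k$ basic invariants has a point on a
    $k$-dimensional flat of the reflection arrangement. We give a short proof
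    in which one perturbation argument handles $A_{n-1}$, $B_n$, $D_n$, and
    $F_4$. We also prove the statement for $H_4$, where they had numerical
    evidence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X \subseteq \R^n$ be a real variety, that is, the set of common real
zeros of finitely many real polynomials. Suppose that these can be written in
terms of the first $k$ elementary symmetric polynomials $e_1,\dots,e_k$.
Timofte's degree principle~\cite{Tim} says that $X$ is then either empty or
contains a point whose coordinates take at most $k$ values. Friedl, Riener,
and Sanyal~\cite{FRS} extended this from the symmetric group $\Sym_n$ to other
reflection groups. The purpose of this note is to give a simpler proof of
their theorem.

Let $G$ be a finite reflection group on a Euclidean space $V$ of dimension
$n$. We call the hyperplanes fixed by its reflections \Defn{mirrors}. A
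\Defn{flat} is an intersection of mirrors, the empty intersection being $V$.
For $1 \le k \le n$, let $\HH_k(G)$ be the union of the $k$-dimensional flats.
It contains all flats of smaller dimension as well. By Chevalley's
theorem~\cite[Sect.~3.5]{Hum}, the ring of $G$-invariant polynomials has $n$
homogeneous and algebraically independent generators $\pi_1,\dots,\pi_n$,
called \Defn{basic invariants}. We number them so that their degrees, which
depend only on $G$, satisfy $d_1 \le \dots \le d_n$. A real variety is
\Defn{$\boldsymbol k$-sparse} if, for some such choice of basic invariants, it
is defined by polynomials in $\R[\pi_1,\dots,\pi_k]$.

\begin{thm}[{\cite[Theorem~2]{FRS}}]\label{thm:main}
    If $G$ is of type $I_2(m)$, $A_{n-1}$, $B_n$, $D_n$, $H_3$, or $F_4$, then
    every nonempty $k$-sparse real variety meets $\HH_k(G)$.
\end{thm}

As in~\cite{FRS}, the types denote irreducible groups. In type $A_{n-1}$ we
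treat both the action of $\Sym_n$ on $\R^n$ and its restriction to the
hyperplane $\{e_1 = 0\}$.

The proof in~\cite{FRS} studies ranks of Jacobian matrices separately for
$A_{n-1}$, $B_n$, and $D_n$. For $D_n$ it branches according to the number of
vanishing coordinates and the position of $k$ relative to $n/2$. The case of
$H_3$ rests on the geometry of the real orbit space, and $F_4$ needs an
explicit sextic invariant and the extrema of a cubic on a triangle. In
Section~\ref{sec:classical} we obtain the three families from a single
argument (Proposition~\ref{prop:key}), which comes down to the fact that a
solvable system of $k$ linear equations in $k+1$ unknowns has a line of
solutions. In Section~\ref{sec:low} we see that the same proposition covers
$F_4$ without any computation, and that $I_2(m)$ and $H_3$ need only the
inverse function theorem.

It is conjectured in~\cite{FRS} that Theorem~\ref{thm:main} holds for all
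irreducible reflection groups, and numerical evidence is given for $H_4$. At
the end of Section~\ref{sec:low} we settle this case, for which we know of no
earlier proof. We do not resolve the conjecture for $E_6$, $E_7$, or $E_8$.

\begin{thm}\label{thm:H4}
    The conclusion of Theorem~\ref{thm:main} holds for $G = H_4$.
\end{thm}

The closest precedent for our method is the work of Riener~\cite{Rie}, who
proved Timofte's theorem, on $\R^n$ and on the nonnegative orthant, by
perturbing a factor with simple roots of a real-rooted polynomial. Riener and
Schabert~\cite[Sect.~2]{RS} extended this to $k$ arbitrary linear conditions
on the coefficients. For $\Sym_n$, Proposition~\ref{prop:key} and its proof
are essentially theirs. What we add is a form of the argument that also works
for $D_n$, and the observation that $F_4$ is a linear problem for $B_4$.
Results related to the case $k = n-1$ were obtained by Acevedo and
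Velasco~\cite{AV}. The idea of restricting to a mirror, which we use for
$H_4$, is applied to the groups of type $E$ in~\cite[Sect.~4]{FRS}. Our proofs
do not depend on any of these papers. We only use textbook facts on reflection
groups, for which we refer to~\cite{Hum}.

We begin with the same reduction as~\cite{FRS}. A $k$-sparse variety that
contains a point $\q$ contains the whole fiber
\[
    X_k(\q) \ := \ \{ \x \in V : \pi_i(\x) = \pi_i(\q) \text{ for } i =
    1,\dots,k \}.
\]
So it is enough to show that $X_k(\q)$ meets $\HH_k(G)$, and we may assume $k
< \dim V$. Except for $\Sym_n$ acting on $\R^n$, all our groups have $d_1 = 2
< d_2$. Then $\pi_1$ is a nonzero multiple of $\|\x\|^2$, and $X_k(\q)$ is
compact.

\section{The classical families $A_{n-1}$, $B_n$, and $D_n$}
\label{sec:classical}

We need two remarks that are valid for every reflection group. The first is
classical.

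\begin{lem}\label{lem:local}
    Let $u = (u_1,\dots,u_m)$ be basic invariants of a reflection group $W$ on
    $\R^m$. If $\p$ lies on no mirror of $W$, then $u$ maps a neighborhood of
    $\p$ diffeomorphically onto a neighborhood of $u(\p)$.
\end{lem}
\begin{proof}
    Up to a nonzero constant, the Jacobian determinant of $u$ is the product
    of linear forms defining the mirrors~\cite[Sect.~3.13]{Hum}. Now apply the
    inverse function theorem.
\end{proof}

The second lets us work with any convenient set of basic invariants, even if
degrees are repeated. Throughout, \emph{affine} means polynomial of degree at
most one.

\begin{lem}\label{lem:affine}
    Let $\theta_1,\dots,\theta_n$ be any basic invariants of $G$. Then
    $X_k(\q)$ is defined by $k$ equations that are affine in the $\theta_j$ of
    degree at most $d_k$.
\end{lem}
\begin{proof}
    Order the $\theta_j$ by degree, and let $r$ be the number of degrees
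    smaller than $d_k$. The algebras $\R[\pi_1,\dots,\pi_r]$ and
    $\R[\theta_1,\dots,\theta_r]$ agree, as both are generated by the
    invariants of degree less than $d_k$. So we may replace the first $r$
    equations of $X_k(\q)$ by $\theta_i = \theta_i(\q)$ for $i \le r$. For $r
    < i \le k$, the invariant $\pi_i$ is a linear combination of the
    $\theta_j$ of degree $d_k$ plus a polynomial in $\theta_1,\dots,\theta_r$,
    and this polynomial may now be replaced by its value at $\q$.
\end{proof}

The mirrors of $\Sym_n$ in $\R^n$ are $\{x_i = x_j\}$, those of $D_n$ are
$\{x_i = \pm x_j\}$, and those of $B_n$ are $\{x_i = \pm x_j\}$ and $\{x_i =
0\}$, where $i \neq j$. Put
\[
    c_j \ := \
    \begin{cases}
        e_j(x_1,\dots,x_n) & \text{for } \Sym_n,\\
        e_j(x_1^2,\dots,x_n^2) & \text{for } B_n \text{ and } D_n.
    \end{cases}
\]
The \Defn{standard} basic invariants of $\Sym_n$ and $B_n$ are
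$c_1,\dots,c_n$. Those of $D_n$ are $c_1,\dots,c_{n-1}$, followed by the
square root $e_n = x_1 \cdots x_n$ of $c_n$; cf.~\cite[Sect.~3.12]{Hum}.

\begin{prop}\label{prop:key}
    Let $G \in \{\Sym_n, B_n, D_n\}$ and $1 \le k < n$. Let $X \subset \R^n$
    be a nonempty compact set defined by $k$ equations that are affine in
    \[
        c_1,\dots,c_n \quad \text{if } G \in \{\Sym_n, B_n\}, \qquad\qquad
        c_1,\dots,c_k,e_n \quad \text{if } G = D_n.
    \]
    Then $X \cap \HH_k(G) \neq \emptyset$.
\end{prop}
\begin{proof}
    Let $\p$ be a maximizer over $X$ of
    \[
        \Phi \ := \ c_1^2 + \dots + c_k^2 + c_{k+1},
    \]
    and suppose that $\p \notin \HH_k(G)$. The point $\p$ lies in a flat whose
    dimension is the number of distinct values $p_i$ for $\Sym_n$, of distinct
    nonzero values $|p_i|$ for $B_n$, and of distinct values $|p_i|$ for
    $D_n$. So this number is at least $m := k+1$. Since $X$ and $\Phi$ are
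    symmetric, we may permute coordinates so that $\p' = (p_1,\dots,p_m)$ lies
    on no mirror of $W = \Sym_m$, $B_m$, or $D_m$, respectively.

    We freeze $x_i = p_i$ for $i > m$ and let only $x_1,\dots,x_m$ vary. Let
    $u = (u_1,\dots,u_m)$ be the standard invariants of $W$ in these
    variables. Put $w = u_m^2$ in type $D$ and $w = u_m$ otherwise. Separating
    the first $m$ factors of $\prod_i (1 + x_i T)$ or $\prod_i (1 + x_i^2 T)$
    from the frozen ones gives
    \begin{equation}\label{eqn:factor}
        1 + c_1 T + \dots + c_n T^n \ = \
        \bigl(1 + u_1 T + \dots + u_k T^k + w\, T^{k+1}\bigr)\, h(T)
    \end{equation}
    for a fixed $h \in \R[T]$ with $h(0) = 1$. For $\Sym_n$ and $B_n$, all
    $c_j$ are therefore affine in $u$. For $D_n$, this is true of
    $c_1,\dots,c_k$ and of $e_n = u_m\, p_{m+1} \cdots p_n$. Hence the
    equations of $X$ become $k$ affine equations in the $k+1$ unknowns
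    $u_1,\dots,u_m$, and they hold along a line $u(\p') + t\vv$ with $\vv \neq
    0$. By Lemma~\ref{lem:local}, for small $|t|$ this line lifts to a curve
    $\p(t)$ in $X$ with $\p(0) = \p$.

    By~\eqref{eqn:factor}, $c_j - u_j$ is affine in $u_1,\dots,u_{j-1}$ for $j
    \le k$, and $c_{k+1} - w$ is affine in $u_1,\dots,u_k$. So along the curve
    every summand of $\Phi$ is a convex function of $t$. Let $j$ be the first
    index with $v_j \neq 0$. If $j \le k$, then $c_j^2$ is strictly convex in
    $t$, and so is $\Phi$. If $j = m$, then $\Phi$ differs by a constant from
    $w$, which is $u_m(\p') + t v_m$ or its square. In neither case does
    $\Phi(\p(t))$ have a local maximum at $t = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $B_n$ and $D_n$]
    By Lemma~\ref{lem:affine}, the compact set $X_k(\q)$ is defined by $k$
    equations that are affine in the standard invariants of degree at most
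    $d_k$. For $D_n$ these invariants are among $c_1,\dots,c_k,e_n$, because
    $d_k \le \deg c_k = 2k$. So Proposition~\ref{prop:key} applies in both
    types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $A_{n-1}$]
    Let $\Sym_n$ act on $\R^n$. The fiber $X_1(\q) = \{e_1 = e_1(\q)\}$ meets
    the one-dimensional flat spanned by $\mathbf{1} = (1,\dots,1)$. For $k \ge
    2$, the invariant $\|\x\|^2$ lies in $\R[\pi_1,\pi_2]$, so $X_k(\q)$ is
    compact, and Lemma~\ref{lem:affine} and Proposition~\ref{prop:key} apply.

    On $V = \{e_1 = 0\}$, the first $k$ basic invariants are polynomials in
    $e_2,\dots,e_{k+1}$. So $X_k(\q)$ contains $\{\x \in \R^n : e_i(\x) =
    e_i(\q) \text{ for } i \le k+1\}$, which meets a $(k+1)$-dimensional flat
    $L \subseteq \R^n$ by the previous paragraph. As $\mathbf{1} \in L$, the
    flat $L \cap V$ has dimension~$k$.
\end{proof}

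\section{Reflection groups of low rank}\label{sec:low}

In this section $G$ is one of $I_2(m)$, $H_3$, $F_4$, and $H_4$, and $n = \dim
V$ is its rank.

\begin{lem}\label{lem:ends}
    If $k = 1$ or $k = n-1$, then $X_k(\q)$ meets $\HH_k(G)$.
\end{lem}
\begin{proof}
    The set $X_1(\q) = \{\x : \|\x\| = \|\q\|\}$ meets every line through the
    origin. A maximizer of $\pi_n$ over $X_{n-1}(\q)$ lies on a mirror, since
    otherwise Lemma~\ref{lem:local} would let us increase $\pi_n$ while
    keeping $\pi_1,\dots,\pi_{n-1}$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $I_2(m)$, $H_3$, and $F_4$]
    Lemma~\ref{lem:ends} leaves only $G = F_4$ and $k = 2$. The group $F_4$
    contains $B_4$ and has degrees $2,6,8,12$; see~\cite[Sect.~2.10
    and~3.7]{Hum}. So $\pi_1$ is a nonzero multiple of $c_1 = \|\x\|^2$, and
    $\pi_2$, being a $B_4$-invariant form of degree $6$, can be written as
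    \[
        \pi_2 \ = \ \alpha\, c_3 + \beta\, c_1 c_2 + \gamma\, c_1^3
    \]
    with $\alpha,\beta,\gamma \in \R$. Once $c_1$ is fixed, this is affine in
    $c_2$ and $c_3$. By Proposition~\ref{prop:key}, $X_2(\q)$ meets
    $\HH_2(B_4) \subseteq \HH_2(F_4)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For $H_4$ we use that the
roots orthogonal to any given root form a root system of type $H_3$. Indeed,
the roots of $H_4$ form a single orbit, and in their realization as $120$ unit
quaternions, those orthogonal to $1$ are the $30$ roots of $H_3$;
see~\cite[Sect.~2.13]{Hum}. The degrees of $H_3$ are $2,6,10$, and those of
$H_4$ are $2,12,20,30$.

\begin{proof}[Proof of Theorem~\ref{thm:H4}]
    By Lemma~\ref{lem:ends}, only $k = 2$ remains, and $X_2(\q) \supseteq
    X_3(\q)$ meets some mirror $M$. The roots lying in $M$ generate a subgroup
    $W$ that acts on $M$ as $H_3$. Let $u_1 = \|\x\|^2, u_2, u_3$ be its basic
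    invariants. The restriction of $\pi_2$ to $M$ is a $W$-invariant form of
    degree $12$, hence a linear combination of $u_1u_3$, $u_2^2$, $u_1^3u_2$,
    and $u_1^6$. So the nonempty compact set $X_2(\q) \cap M$ is defined in
    $M$ by
    \[
        u_1 \ = \ \|\q\|^2 \qquad \text{and} \qquad
        \alpha\, u_3 + g(u_2) \ = \ 0
    \]
    for some $\alpha \in \R$ and some univariate polynomial $g$.

    Let $\p$ be a point of this set that maximizes $u_2$ if $\alpha \neq 0$,
    and $u_3$ if $\alpha = 0$. In both cases the two equations have solutions
    in $\R^3$ arbitrarily close to $u(\p)$ at which the maximized coordinate
    is larger. By Lemma~\ref{lem:local}, $\p$ must lie on a mirror of $W$.
    This is the intersection of $M$ with a second mirror of $H_4$, and so $\p
    \in \HH_2(H_4)$.
\end{proof}

\end{document}
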